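\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\st}{{*}}
\newcommand{\rH}{\widetilde H}

\title{Homology of the Invariant Subcomplexes of a Hypersimplex:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Harper's classification of the $S_n$-invariant subcomplexes of a hypersimplex whose reduced homology is concentrated in a single degree. The faces fall into blocks of size two or four, and each block contributes at most one explicit cycle to an invariant subcomplex. These cycles form a basis of its integral homology, and the classification is read off from their degrees. We also recover the homotopy types, Betti numbers and homology representations of the classified subcomplexes.
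\end{abstract}

\section{Introduction}

Theorems \ref{thm:class}, \ref{thm:betti} and \ref{thm:rep} below are due to Harper \cite{H11}. His proof of the classification defines matchings by ten rules and shows case by case that they are acyclic (see also \cite{H12}). It then applies discrete Morse theory, and excludes the remaining subcomplexes by a Mayer--Vietoris argument and a series of comparisons with auxiliary complexes. We replace these steps by one partition of the faces (Lemma \ref{lem:blocks}) and two kinds of cycles (Proposition \ref{prop:basis}). This determines the homology of \emph{every} invariant subcomplex. No result of \cite{H11,H12} is assumed.

The two changes of letter that define our blocks already occur in Harper's rules. The new step is to use both at once. Building a complex from an ordered list of intervals is familiar from Chari's generalized shellings \cite{Chari} and from the cluster lemma of Hersh and Jonsson \cite{Hersh,Jonsson}. The blocks were suggested by the squares in the structure theory of double complexes \cite{Stelzig}, and by the Boolean complexes of Murai and Raicu \cite{MR}. Green and Harper \cite{GH} obtained homology bases from boundaries of omitted cells, which are our first kind of cycle. Our character computation is a condensed form of Harper's.

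\subsection{The Hypersimplex}

Fix $1\le k\le n-1$. The \textbf{hypersimplex} is the polytope
\[
J(n,k)=\{x\in[0,1]^n \mid x_1+\cdots+x_n=k\}.
\]
Its nonempty faces form a regular CW complex $K$, on which $S_n$ acts by permuting coordinates.

Assign to each point the word in $\{0,1,\st\}^n$ obtained by writing $\st$ for every coordinate strictly between $0$ and $1$. The word records which defining inequalities are tight, so the points with a given word form the relative interior of a face. We identify the face with the word. A word with $a$ zeros and $b$ ones has \textbf{type} $(a,b)$. Since the starred coordinates must sum to $k-b$, the faces are
\begin{enumerate}
\item[(i)] the words of type $(n-k,k)$, which are the vertices, and
\item[(ii)] the words whose type $(a,b)$ lies in $R=\{0,\dots,n-k-1\}\times\{0,\dots,k-1\}$, which have dimension $n-1-a-b\ge1$.
\end{enumerate}
In particular, no face has exactly one star. A face $T$ is contained in a face $S$ exactly when $T$ is obtained by replacing some stars of $S$ by digits. Two faces lie in the same $S_n$-orbit exactly when they have the same type.

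\subsection{Cellular Homology}

We orient the faces arbitrarily and use augmented cellular chains with integer coefficients. Thus $\partial S$ is a sum of the facets of $S$, each with coefficient $\pm1$. The following standard facts describe what happens when a subcomplex is enlarged.

\begin{lem}\label{lem:top}
Let $L\subset L'$ be nonempty subcomplexes of $K$.
\begin{enumerate}
\item[\rm(i)] If $L'\setminus L$ consists of a face and one of its facets, then $L$ is a deformation retract of $L'$.
\item[\rm(ii)] If $L'\setminus L$ is a single face $e$, and $e$ has coefficient $\pm1$ in a cycle $z$ of $L'$, then $\rH_*(L')=\rH_*(L)\oplus\mathbb Z[z]$.
\item[\rm(iii)] If $L'\setminus L$ is a single face of dimension $d>0$, and $L$ is homotopy equivalent to a wedge of $m\ge0$ spheres of dimension $d$, then $L'$ is homotopy equivalent to a wedge of $m+1$ such spheres.
\end{enumerate}
\end{lem}

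\begin{proof}
For (i), project the larger face radially from a point just beyond the given facet. For (ii), replacing the basis element $e$ by $z$ splits the chain complex of $L'$ into that of $L$ and $\mathbb Zz$. In (iii) the attaching map $S^{d-1}\to L$ is null-homotopic, so $L'\simeq L\vee S^d$ by \cite[Proposition 0.18]{Hatcher}.
\end{proof}

\subsection{Characters of $S_n$}

The facts collected here are needed only in Section \ref{s:char}. Write $\chi^\mu$ for the irreducible character indexed by a partition $\mu$. For characters $\chi$ of $S_l$ and $\psi$ of $S_m$, put $\chi\circ\psi=(\chi\times\psi)\uparrow_{S_l\times S_m}^{S_{l+m}}$. Let $E_m$ be the $(m-1)$-dimensional reflection representation of $S_m$, and let $\mathrm{id}_m$ be the trivial representation.

\begin{prop}\label{prop:rep}
\leavevmode
\begin{enumerate}
\item[\rm(i)] {\rm(Pieri rule)} The character $\chi^\mu\circ\chi^{[m]}$ is the sum of the $\chi^\nu$ for which $\nu$ arises from $\mu$ by adding $m$ boxes in distinct columns.
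\item[\rm(ii)] For $0\le t<m$, the character of $\bigwedge^tE_m$ is $\chi^{[m-t,1^t]}$.
\item[\rm(iii)] {\rm(Hopf trace formula)} In a bounded complex of finite-dimensional $\mathbb CS_n$-modules, the alternating sum of the characters of the terms equals that of the homology groups.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) see \cite[\S\S2.2, 7.3]{Fulton}, and for (ii) see \cite[Proposition 5.4.12]{GP}. Part (iii) holds because characters are additive on short exact sequences.
\end{proof}

\section{A Partition of the Faces of $J(n,k)$}

We first divide the faces into blocks, in a way that does not depend on any subcomplex. We then encode the invariant subcomplexes by diagrams.

\subsection{Construction of the Blocks}

\begin{defn}
A face is \textbf{leading} if it has the form $S=1^p\,\st\,u\,\st\,0^q$, where $p,q\ge0$ and $u$ is a possibly empty word. The \textbf{block} $B(S)$ consists of those of the four words
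\[
S_{xy}=1^p\,x\,u\,y\,0^q,\qquad x\in\{\st,0\},\quad y\in\{\st,1\},
\]
that are faces. The type of the block is the type of $S$.
\end{defn}

Every $(a,b)\in R$ is the type of some leading face, for instance $1^b\,\st\cdots\st\,0^a$. If $a<n-k-1$ and $b<k-1$, then a block of type $(a,b)$ is a \textbf{diamond}
\[
S_{01}\ \subset\ S_{0\st},\,S_{\st1}\ \subset\ S,
\]
in which each inclusion has codimension one. Otherwise the block consists of $S$ and one facet of $S$. This facet is $S_{\st1}$ if only $a$ is maximal, $S_{0\st}$ if only $b$ is maximal, and the vertex $S_{01}$ if both are.

\begin{eg}
The octahedron $J(4,2)$ has one diamond, $\{\st\st\st\st,\ 0\st\st\st,\ \st\st\st1,\ 0\st\st1\}$. It has eleven blocks of size two, such as $\{\st0\st\st,\ \st0\st1\}$ and $\{1\st\st0,\ 1010\}$. Only the vertex $1100$ is left over.
\end{eg}

\begin{lem}\label{lem:blocks}
The blocks partition the faces other than $v_0=1^k0^{n-k}$. They can be ordered so that $v_0$ together with any initial segment of blocks is a subcomplex.
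\end{lem}

\begin{proof}
Let $T\ne v_0$ be a face, and delete its longest prefix $1^p$ and its longest suffix $0^q$. What remains is nonempty, begins with $\st$ or $0$, and ends with $\st$ or $1$. It is not a lone star, so it has length at least two. Hence $T=1^p\,x\,u\,y\,0^q$ with $x\in\{\st,0\}$ and $y\in\{\st,1\}$, in exactly one way. The word $1^p\,\st\,u\,\st\,0^q$ has type in $R$: this is clear if $T$ does, and if $T$ is a vertex the type is $(n-k-1,k-1)$. So $T$ lies in exactly one block.

Order the blocks by increasing length of $u$, then by increasing number of stars in $u$, and otherwise arbitrarily. Passing from $T$ to a face of $T$ other than $v_0$ cannot decrease $p$ or $q$. If either increases, then $u$ becomes shorter. If neither does, then $u$ loses stars or stays the same. So we reach an earlier block or stay in the same one.
\end{proof}

\subsection{Subcomplex Diagrams}

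A \textbf{diagram} is a subset $\lambda\subseteq R$ that is closed under decreasing either coordinate. Let $K_\lambda$ consist of the faces whose type is \emph{not} in $\lambda$. (In the pictures of \cite{H11}, $\lambda$ is the unshaded region.) By our description of faces and orbits, the $K_\lambda$ are precisely the nonempty invariant subcomplexes of $K$. Since $K_\emptyset=K$ is contractible, we assume from now on that $\lambda\neq\emptyset$. We use the notation
\[
\lambda_a=\#\{b\mid (a,b)\in\lambda\},\qquad i=\#\{a\mid\lambda_a>0\},\qquad j=\lambda_0,\qquad \alpha=\max\{a\mid\lambda_a=j\}.
\]

\begin{defn}
Let $(a,b)\in\lambda$.
\begin{enumerate}
\item[(i)] If neither $(a+1,b)$ nor $(a,b+1)$ is in $\lambda$, then $(a,b)$ is an \textbf{outer corner} of \textbf{degree} $n-2-a-b$.
\item[(ii)] If both are in $\lambda$ but $(a+1,b+1)$ is not, then $(a,b)$ is an \textbf{inner corner} of \textbf{degree} $n-3-a-b$.
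\end{enumerate}
\end{defn}

\begin{defn}
Put $r=n-2-d$. We call $\lambda$ a \textbf{trapezoid of degree $d$} if
\[
\lambda=\{(a,b)\in R\mid a<i,\ b<j,\ a+b\le r\}
\]
and the bound $r$ is attained. In this case $\alpha=r+1-j$, and we write $K_\lambda=(d,i,j)$.
\end{defn}

Thus $(d,i,j)$ is the union of the $d$-skeleton, the faces with at least $i$ zeros, and the faces with at least $j$ ones. Any nonempty proper subcomplex that is a union of this kind comes from a trapezoid, as one sees by tightening the three bounds. These are the subcomplexes listed in \cite[\S3.1]{H11}.

\begin{lem}\label{lem:trap}
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\lambda$ is a trapezoid of degree $d$;
\item[\rm(ii)] every corner of $\lambda$ has degree $d$;
\item[\rm(iii)] $n-1-a-\lambda_a=d$ whenever $\alpha\le a<i$.
\end{enumerate}
\end{lem}

\begin{proof}
The outer corners are the maximal elements of $\lambda$, so they determine $\lambda$. Each of (i) and (iii) says that they are consecutive lattice points of the line $a+b=r$.

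List the outer corners as $(a_1,b_1),\dots,(a_m,b_m)$, with the $a_t$ increasing and the $b_t$ decreasing. The inner corners are then the points $(a_t,b_{t+1})$ for $1\le t<m$. Such a point has the same degree as $(a_t,b_t)$ exactly when $b_{t+1}=b_t-1$. It has the same degree as $(a_{t+1},b_{t+1})$ exactly when $a_{t+1}=a_t+1$. So (ii) says the same thing.
\end{proof}

\section{Subcomplexes with Homology in a Single Degree}

In this section we compute the homology of $K_\lambda$ by adding one block at a time. The classification then follows from Lemma \ref{lem:trap}.

\subsection{Adding a Single Block}

\begin{defn}
Let $S$ be a leading face whose type $(a,b)$ is a corner of $\lambda$. If the corner is outer, put $z_S=\partial S$. If it is inner, write $\partial S=c_0+c_1$, where $c_0$ collects the facets of type $(a+1,b)$ and $c_1$ those of type $(a,b+1)$, and put
\[
z_S=\partial c_0=-\partial c_1 .
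\]
\end{defn}

In both cases $z_S$ is a cycle whose dimension is the degree of the corner. It is also a chain of $K_\lambda$. For an outer corner, this is because all proper faces of $S$ lie in $K_\lambda$. For an inner corner, the first expression shows that every face in $z_S$ has at least $a+1$ zeros, the second shows that it has at least $b+1$ ones, and $(a+1,b+1)\notin\lambda$.

\begin{prop}\label{prop:basis}
The group $\rH_*(K_\lambda)$ is free abelian with basis the classes $[z_S]$, where $S$ runs over the leading faces whose type is a corner of $\lambda$. If all corners have the same degree $d>0$, then $K_\lambda$ is homotopy equivalent to a wedge of $d$-spheres.
\end{prop}

\begin{proof}
Starting from $v_0$, add the faces of $K_\lambda$ block by block in the order of Lemma \ref{lem:blocks}, and by increasing dimension within each block. Every stage is a subcomplex.

Consider a block $B(S)$ of type $(a,b)$. If $(a,b)\notin\lambda$, the whole block is added. Suppose that $(a,b)\in\lambda$. A block of size two then contributes its smaller face if $(a,b)$ is an outer corner, and nothing otherwise. Its type cannot be an inner corner, since $(a+1,b)$ or $(a,b+1)$ lies outside $R$. A diamond contributes the following faces.
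\begin{center}
\begin{tabular}{ll}
\hline
Condition & Faces added\\
\hline
$(a,b)$ is an outer corner & $S_{01}$, $S_{0\st}$ and $S_{\st1}$\\
exactly one of $(a+1,b)$, $(a,b+1)$ is in $\lambda$ & $S_{01}$ and one of $S_{0\st}$, $S_{\st1}$\\
$(a,b)$ is an inner corner & $S_{01}$\\
$(a+1,b+1)\in\lambda$ & none\\
\hline
\end{tabular}
\end{center}
So a block contributes an odd number of faces exactly when its type is a corner.

Add the faces of each block two at a time. Each pair consists of a face and one of its facets, so adding it is a homotopy equivalence by Lemma \ref{lem:top}(i). When the type is a corner, one last face $e$ remains. Once $e$ is added, all faces of $S$ that belong to $K_\lambda$ are present, and hence so is the cycle $z_S$.

The coefficient of $e$ in $z_S$ is $\pm1$. Indeed, for an outer corner $e$ is a facet of $S$. For an inner corner $e=S_{01}$, and the only face in $c_0$ that contains it is $S_{0\st}$. Both assertions now follow by induction from parts (ii) and (iii) of Lemma \ref{lem:top}.
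\end{proof}

\begin{eg}
In $J(5,2)$ let $\lambda=\{(0,0),(1,0),(2,0),(0,1)\}$. The outer corners $(2,0)$ and $(0,1)$ have degrees $1$ and $2$, and the inner corner $(0,0)$ has degree $2$. There are $6$, $4$ and $1$ leading faces of these types, so $\rH_1\cong\mathbb Z^6$ and $\rH_2\cong\mathbb Z^5$. This can be seen directly: $K_\lambda$ consists of five hollow tetrahedra, with one vertex shared by each pair.
\end{eg}

\subsection{The Canonical Matching}

Proposition \ref{prop:basis} and Lemma \ref{lem:trap} already classify the subcomplexes with homology in one degree. Harper states the answer in terms of a matching, and the only purpose of this subsection is to recover that form of the statement.

\begin{defn}
Call a block \textbf{special} if its type is $(a,j-1)$ with $a<\alpha$. The \textbf{canonical matching} pairs $v_0$ with the empty face, and pairs the two faces of each block of size two. In a special diamond it pairs faces that differ only in $x$. In any other diamond it pairs faces that differ only in $y$. A face of $K_\lambda$ is \textbf{unmatched} if its partner has type in $\lambda$.
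\end{defn}

This is the definition in \cite[\S\S2.1, 2.4]{H11}, rewritten in our notation. For a face of positive dimension, $x=0$ means that a $0$ precedes all the stars, and $y=1$ means that a $1$ follows them all. Harper's rules (1)--(2) change $y$, rules (3)--(4) change $x$ when $b=k-1$, and rules (9)--(10) pair vertices with edges. Rules (5)--(8) change $x$ in the special diamonds. These occur only if $j<k$, and then his parameters are $(m_0,m_1)=(\alpha,j)$.

\begin{lem}\label{lem:unmatched}
The set of dimensions of the unmatched faces of $K_\lambda$ is $\{n-1-a-\lambda_a\mid\alpha\le a<i\}$.
\end{lem}

\begin{proof}
A pair in a special block has types $(a,b)$ and $(a+1,b)$ with $\lambda_a=\lambda_{a+1}$, so it gives no unmatched face. Suppose that a pair in another block gives one, and let $(a,b)\in\lambda$ be the type of its larger face. Either the two faces differ only in $y$, or $b=k-1$. In both cases $(a,b+1)\notin\lambda$. Hence $b=\lambda_a-1$, and the unmatched face has dimension $n-1-a-\lambda_a$. The block has type $(a,b)$ or $(a-1,b)$, so it would be special if $a<\alpha$. Therefore $\alpha\le a<i$.

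Conversely, let $\alpha\le a<i$ and take a leading face of type $(a,\lambda_a-1)$. Its block is not special. If $\lambda_a<k$, its partner has type $(a,\lambda_a)$. If $\lambda_a=k$, then $a=\alpha$, and its partner has $\alpha+1$ zeros and at least $k-1$ ones. Either way the partner lies in $K_\lambda$, is unmatched, and has dimension $n-1-a-\lambda_a$.
\end{proof}

\begin{rem}
We do not need Harper's theorem that his matchings are acyclic, but it also follows from Lemma \ref{lem:blocks}. For any $(m_0,m_1)$, his rules pair faces within blocks, where we count $\{\emptyset,v_0\}$ as the first block. Direct the Hasse diagram upwards and reverse the matched edges. No arrow leads to an earlier block, so a directed cycle would lie in a single diamond. But a diamond with two opposite edges reversed is not a directed cycle.
\end{rem}

\subsection{Classification of Subcomplexes}

We can now assemble the main theorem \cite[\S3.3]{H11}.

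\begin{thm}\label{thm:class}
Let $K'$ be a nonempty proper $S_n$-invariant subcomplex of $K$, and let $d\ge0$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] the reduced homology of $K'$ is concentrated in degree $d$;
\item[\rm(ii)] $K'$ is one of the subcomplexes $(d,i,j)$;
\item[\rm(iii)] under the canonical matching, all unmatched faces of $K'$ have dimension $d$.
\end{enumerate}
Suppose that these conditions hold, and let $u_d$ be the number of unmatched faces. Then $\rH_d(K')$ is free abelian of rank $u_d>0$. If $d>0$, then $K'$ is homotopy equivalent to a wedge of $u_d$ spheres of dimension $d$.
\end{thm}

\begin{proof}
Write $K'=K_\lambda$. The diagram has at least one corner, and every corner is the type of a leading face. By Proposition \ref{prop:basis}, the reduced homology is free, and it is nonzero exactly in the degrees of the corners. The equivalences now follow from Lemmas \ref{lem:trap} and \ref{lem:unmatched}.

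Matched pairs cancel in the reduced Euler characteristic of $K'$, which therefore equals $(-1)^du_d$. So $\rH_d(K')$ has rank $u_d$, and Proposition \ref{prop:basis} gives the homotopy type.
\end{proof}

\section{Homology Representations}

It remains to find the rank and the $S_n$-module structure of $\rH_d(K')$ for $K'=K_\lambda=(d,i,j)$. Throughout, $r=n-2-d$ and $\alpha=n-d-1-j$. Recall that $\lambda_a=j$ for $a\le\alpha$, and that $\lambda_a=r+1-a$ for $\alpha\le a<i$.

\subsection{Betti Numbers}

\begin{thm}\label{thm:betti}
The rank of $\rH_d(K')$ is
\[
\sum_{c=0}^{\alpha}\binom{n-1-c}{j-1}\binom{d+\alpha-c}{d}+\sum_{a=\alpha+1}^{i-1}\binom na\binom{n-a-1}{d+1}.
\]
\end{thm}

\begin{proof}
We count the basis of Proposition \ref{prop:basis}. The corners are $(\alpha,j-1)$, together with $(a,r-a)$ and $(a-1,r-a)$ for $\alpha<a<i$.

A leading face of type $(\alpha,j-1)$ has $d+2$ stars and ends in $\st0^c$ for some $c$. Place its ones among the first $n-1-c$ positions. The first unused position must hold a star, and the other $d+\alpha-c$ positions hold $d$ stars. This gives the first sum.

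The leading faces of types $(a,r-a)$ and $(a-1,r-a)$ correspond, by $S\mapsto S$ and $S\mapsto S_{0\st}$ respectively, to the faces of type $(a,r-a)$ whose last nonzero letter is a star. Placing the zeros and then the other $d+1$ stars gives the second sum.
\end{proof}

Reversing words and exchanging $0$ with $1$ shows that the first sum is symmetric in $\alpha$ and $j-1$. Its two forms give the two formulas of \cite[\S4.1]{H11}.

\subsection{Characters of the Homology Representations}\label{s:char}

For $(a,b)\in R$, let $Y(a,b)$ be the character of the complex span of the oriented faces of type $(a,b)$, and put
\[
g(a,b)=\chi^{[b+1,\,1^{n-a-b-1}]}\circ\chi^{[a]},\qquad
f(a,b)=\sum_{c=0}^{\min(a,b)}\chi^{[a+b+1-c,\ c+1,\ 1^{n-a-b-2}]}.
\]
Set $g(a,-1)=f(-1,b)=0$. The character $f$ is called $f_4$ in \cite{H11}.

\begin{lem}\label{lem:pieri}
We have $Y(a,b)=g(a,b)+g(a,b-1)$ and $g(a,b)=f(a,b)+f(a-1,b)$.
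\end{lem}

\begin{proof}
A face of type $(a,b)$ has stabilizer $S_{n-a-b}\times S_b\times S_a$. A transposition of two starred positions acts on the face as a reflection and reverses its orientation. The other two factors fix the face pointwise. Hence $Y(a,b)=\chi^{[1^{n-a-b}]}\circ\chi^{[b]}\circ\chi^{[a]}$, and the Pieri rule for the first two factors gives the first identity.

For the second, add $a$ boxes in distinct columns to the hook $[b+1,1^{n-a-b-1}]$, which has at least two rows. At most one box goes in the first column, leaving $a'=a$ or $a'=a-1$ boxes. Of these, any number $c\le\min(a',b)$ go in the second row, and the rest go in the first. The resulting shapes are those of $f(a',b)$.
\end{proof}

\begin{thm}\label{thm:rep}
Let $V$ be a module with character $f(\alpha,j-1)$. As $\mathbb CS_n$-modules,
\[
\rH_d(K';\mathbb C)\ \cong\ V\oplus\bigoplus_{a=\alpha+1}^{i-1}\Big(\bigwedge\nolimits^{d+1}E_{n-a}\otimes\mathrm{id}_a\Big)\uparrow_{S_{n-a}\times S_a}^{S_n}.
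\]
\end{thm}

\begin{proof}
Since $K$ is contractible, the only nonzero homology group of the pair $(K,K')$ is $H_{d+1}(K,K')\cong\rH_d(K')$, and this isomorphism is equivariant. The relative chains are spanned by the faces with type in $\lambda$. By the Hopf trace formula, the character we want is
\[
\sum_{a=0}^{i-1}\ \sum_{b=0}^{\lambda_a-1}(-1)^{r-a-b}\,Y(a,b).
\]
By Lemma \ref{lem:pieri} this sum telescopes, first in $b$ and then in $a$, to
\[
\sum_{a=0}^{\alpha}(-1)^{\alpha-a}g(a,j-1)+\sum_{a=\alpha+1}^{i-1}g(a,r-a)
=f(\alpha,j-1)+\sum_{a=\alpha+1}^{i-1}g(a,r-a).
\]
Finally, $g(a,r-a)=\chi^{[n-a-d-1,\,1^{d+1}]}\circ\chi^{[a]}$ is the character of the induced module indexed by $a$, by Proposition \ref{prop:rep}(ii).
\end{proof}

\end{document}
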